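\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\rkn}{\rho_{k,n}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cen}{cen}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sparse systems of moving particles]{A short proof of the large
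deviation principle for sparse systems of moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Duan, De Dios
Andres, Pandey, Ramos Docampo, St\"adler, and Hirsch for isolated
$k$-particle clusters in a sparse Poisson system of trajectories. Deleting
one cluster leaves all the others unchanged, so the Mecke formula gives an
exact expression for the logarithmic derivative of their generating
functional. One exponential moment bound identifies its limit, and the
G\"artner--Ellis theorem completes the proof. No partition of space,
truncation of paths, Poisson approximation, or coupling is needed. The
hard-core free energy is a special case of the same computation. When the
tail exponent of the path range is smaller than the dimension, we replace
the two additional hypotheses of the original theorem by a single weaker
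one, and we show that it cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a dilute particle system, small clusters are rare and far apart, and one
expects them to behave like the points of a Poisson process even on the
scale of large deviations. Hirsch and Owada \cite{HO} proved this for
particles at rest. Duan, De Dios Andres, Pandey, Ramos Docampo, St\"adler,
and Hirsch \cite{D+} recently proved it for moving particles, where a
cluster is a configuration of entire trajectories. The purpose of this paper
is to derive their theorem by a direct computation.

The system consists of a Poisson number of particles, with mean $n$, that
move independently on the unit torus and have displacements of order $r_n$.
A cluster is a set of $k$ particles that are simultaneously close at some
time and never come close to any other particle. When $nr_n^d\to0$, the
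number of clusters is of order $\rkn=n^kr_n^{d(k-1)}$. Theorem~1 of
\cite{D+} is a large deviation principle (LDP) at this speed for the
empirical measure $\xi_{k,n}$ of the cluster shapes. Its rate function is the
relative entropy with respect to an explicit finite measure $\tau_k$.

The proofs in \cite{HO,D+} compare $\xi_{k,n}$ with a Poisson random measure.
They divide space into $\rkn$ cubes, apply the Poisson approximation theorem
of \cite{DST} in each cube, and control the errors of maximal couplings and
of the cube boundaries. For moving particles, one must also truncate the
paths and estimate the effect of those that were removed. The LDP is then
transferred from the Poisson measure by exponential equivalence. Block
decompositions also underlie the recent work of Sakihara and Tsunoda
\cite{ST} on moderate deviations and of Hirsch and Owada \cite{HOdense} on
the dense regime. We know of no proof for moving particles other than the
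one in \cite{D+}.

We compute the generating functional of the clusters instead. For every
bounded measurable weight $g\ge0$ on the space of shapes, we show that
\begin{equation}
\label{eq:intro}
\frac1{\rkn}\log\E\prod_{\text{clusters }\YY}g(\text{shape of }\YY)
\longrightarrow\int(g-1)\,d\tau_k.
\end{equation}
To do so, we move the weight linearly from $1$ to $g$ and differentiate.
The derivative is an integral over connected $k$-tuples that could be added
to the system. It differs from the Poisson value only through the tuples
that are \emph{blocked}, meaning that they come close to a particle already
present. The total mass of the blocked tuples is at most a sum of
one-particle contributions, and the exponential moments of such a sum are
explicit.

This approach gives three results.
\begin{enumerate}
\item The LDP of \cite{D+} follows from \eqref{eq:intro}, in the same
topology and under weaker hypotheses. The only tools quoted are the Mecke
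and exponential formulas for Poisson processes and the G\"artner--Ellis
theorem in its projective-limit form.
\item Since $g$ may vanish, \eqref{eq:intro} contains the hard-core free
energy, for which \cite{D+} needs a separate argument by stochastic
domination.
\item The remaining condition on $r_n$ is optimal for the class of path laws
under consideration.
\end{enumerate}

The individual steps have precedents. Differentiating a free energy along a
path of interactions is the thermodynamic integration of statistical
physics. Differential inequalities for Laplace transforms of counts appear in
Janson's inequality \cite{Janson} and, closer to our setting, in the work of
Ghosh, Goldstein, and Rai\v c \cite{GGR} on isolated vertices, where size
biasing plays the role of the Mecke formula. Bachmann \cite{Bachmann} proved
concentration inequalities for component counts by a related entropy method.
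Transferring a superexponential estimate to a tilted law is a standard
device; see, for instance, \cite{KOV}. Projective limits are a standard route
to the $\tau$-topology \cite{DZ}, and they are used for static clusters in
\cite{ST}. Finally, two steps are adapted from \cite{D+} itself. The change
of variables in Lemma~\ref{lem:scaling} is a version without cubes of the
intensity calculation in \cite[Lemma~10]{D+}. The idea of capping the
influence of one long trajectory before applying the exponential formula,
used in Lemma~\ref{lem:blocked}, comes from \cite[Lemma~8]{D+}. We prove
both lemmas in full and assume no result of \cite{D+}.

The model and the results are in Section~\ref{sec:model}.
Section~\ref{sec:reduction} deduces the LDP from \eqref{eq:intro}.
Section~\ref{sec:interpolation} proves \eqref{eq:intro} using two estimates,
which are established in Section~\ref{sec:estimates}.
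Sections~\ref{sec:free} and \ref{sec:sharp} treat the free energy and the
optimality of the scale condition. They are not needed for the LDP.

\section{Model and main results}
\label{sec:model}

We use the model of \cite{D+}. Let $d\ge1$ and $k\ge2$ be integers, let
$L>0$, and let $r_n>0$ satisfy
\begin{equation}
\label{eq:regime}
nr_n^d\to0,\qquad \rkn:=n^kr_n^{d(k-1)}\to\infty.
\end{equation}
Write $d_\T$ for the flat metric on $\T^d=\R^d/\mathbb Z^d$. Let
$\CC:=C([0,1],\R^d)$, with the supremum norm, and let $\CC_0$ be the subspace
of paths starting at the origin. A \emph{particle} is a point $p=(x,\gamma)$
of $\X:=\T^d\times\CC_0$, and its position at time $t$ is
$p(t):=x+r_n\gamma(t)\in\T^d$. By uniqueness of path lifting, specifying $p$
is the same as specifying its trajectory on the torus. Given a probability
measure $\Q$ on $\CC_0$, let $\PP_n$ be a Poisson process on $\X$ with
intensity $\Theta_n:=n\,dx\,\Q(d\gamma)$.

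We write $p\sim p'$ if $d_\T(p(t),p'(t))\le Lr_n$ for some $t\in[0,1]$. For
finite sets of particles, $\YY\sim\omega$ means that $p\sim p'$ for some
$p\in\YY$ and $p'\in\omega$. As in \cite{D+}, a set $\YY$ is called
\emph{connected} if
\begin{equation}
\label{eq:conn}
\min_{t\in[0,1]}\max_{p,p'\in\YY}d_\T(p(t),p'(t))\le Lr_n.
\end{equation}
A \emph{cluster} of a finite set $\omega\subseteq\X$ is a connected
$k$-element subset $\YY\subseteq\omega$ that is isolated, in the sense that
$\YY\not\sim\omega\setminus\YY$. Let $\KK_n(\omega)$ denote the family of
clusters of $\omega$.

The shape space $E_k$ is the quotient of
$\{(\gamma_1,\dots,\gamma_k)\in\CC^k:\sum_i\gamma_i(0)=0\}$ by permutations
of the coordinates, with its Borel $\sigma$-field. The map
$\cen:\CC^k\to E_k$ subtracts the mean of the starting points from each path
and forgets the order. For a $k$-element set $\YY=\{(x_i,\gamma_i):i\le k\}$,
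enumerated in a fixed Borel order of the trajectories, put
\[
\sh_n(\YY):=\cen\big((r_n^{-1}\Delta(x_1,x_i)+\gamma_i)_{i\le k}\big),
\]
where $\Delta(x,x')$ is the representative of $x'-x$ in $[-1/2,1/2)^d$. The
empirical measure of cluster shapes is
\[
\xi_{k,n}:=\frac1{\rkn}\sum_{\YY\in\KK_n(\PP_n)}\delta_{\sh_n(\YY)}.
\]

To define the reference measure, equip $U:=(\R^d)^{k-1}\times\CC_0^k$ with
the measure $\lambda:=\frac1{k!}\,\mathrm{Leb}\otimes\Q^{\otimes k}$. For
$u=(y_2,\dots,y_k,\gamma_1,\dots,\gamma_k)\in U$, set $y_1:=0$ and
\[
\chi(u):=\one\Big\{\min_{t\in[0,1]}\max_{i,j\le k}
|y_i+\gamma_i(t)-y_j-\gamma_j(t)|\le L\Big\},
\qquad
\psi(u):=\cen\big((y_i+\gamma_i)_{i\le k}\big).
\]
Then $\tau_k$ is the image of $\chi\,d\lambda$ under $\psi$.

The space $M_f(E_k)$ of finite measures on $E_k$ carries the $\sigma$-field
and the topology generated by the maps $\mu\mapsto\int f\,d\mu$, with $f$
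bounded and measurable. The latter is the $\tau$-topology. The relative
entropy is
$h(\mu\mid\tau_k):=\int(\varphi\log\varphi-\varphi+1)\,d\tau_k$ if
$\mu=\varphi\tau_k$, and it is $+\infty$ if $\mu\not\ll\tau_k$. As usual,
random elements $\zeta_n$ satisfy an LDP with speed $a_n$ and good rate
function $I$ if $I$ has compact sublevel sets and, for every measurable set
$A$,
\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1{a_n}\log\P(\zeta_n\in A)
\le\limsup_{n\to\infty}\frac1{a_n}\log\P(\zeta_n\in A)\le-\inf_{\bar A}I.
\]

Let $R(\gamma):=\max_{t\in[0,1]}|\gamma(t)|$ be the range of a path. Our
hypotheses are that, for some $C,c,\alpha>0$,
\begin{equation}
\label{eq:tail}
\Q(R>a)\le Ce^{-ca^\alpha},\qquad a\ge0,
\end{equation}
and that
\begin{equation}
\label{eq:scale}
\alpha\ge d\qquad\text{or}\qquad\rkn r_n^\alpha\to0.
\end{equation}

\begin{theorem}[LDP for the cluster shapes]
\label{thm:ldp}
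Assume \eqref{eq:regime}, \eqref{eq:tail}, and \eqref{eq:scale}. Then
$(\xi_{k,n})_{n\ge1}$ satisfies an LDP in the $\tau$-topology on $M_f(E_k)$,
with speed $\rkn$ and good rate function $h(\,\cdot\mid\tau_k)$.
\end{theorem}

This contains \cite[Theorem~1]{D+}. For $\alpha\ge d$ the two statements
agree. For $\alpha<d$, that theorem assumes $\rkn r_n^\alpha\log n\to0$ and
also $nr_n^d=O(n^{-\varepsilon_0})$ for some $\varepsilon_0>0$.

The next statement recovers \cite[Corollary~2]{D+} when $B$ is empty. It
recovers \cite[Theorem~3]{D+} when $B$ is the set of shapes in which two
paths come within a prescribed distance of each other at some time.

\begin{corollary}[Free energy with a forbidden set]
\label{cor:free}
Assume \eqref{eq:regime}, \eqref{eq:tail}, and \eqref{eq:scale}. Let
$\beta>0$, let $w:E_k\to\R$ be bounded and measurable, and let
$B\subseteq E_k$ be Borel. Then
\begin{align*}
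\lim_{n\to\infty}\frac1{\rkn}\log
\E\Big[e^{-\beta\rkn\int w\,d\xi_{k,n}}\one\{\xi_{k,n}(B)=0\}\Big]
&=-\tau_k(B)+\int_{B^c}(e^{-\beta w}-1)\,d\tau_k\\
&=-\min_{\mu:\,\mu(B)=0}\Big\{\beta\int w\,d\mu+h(\mu\mid\tau_k)\Big\},
\end{align*}
and the minimum is attained only at $\mu=e^{-\beta w}\one_{B^c}\tau_k$.
\end{corollary}

Our last result shows that \eqref{eq:scale} is the weakest condition on
$r_n$ under which the theorem holds for all path laws with tail exponent
$\alpha$.

\begin{proposition}[Optimality of the scale condition]
\label{pr:sharp}
Assume \eqref{eq:regime}, and let $\alpha>0$ be such that \eqref{eq:scale}
fails. Then there is a law $\Q$ satisfying \eqref{eq:tail} with this
$\alpha$ for which the conclusion of Theorem~\ref{thm:ldp} is false.
\end{proposition}

\section{Reduction to the generating functional}
\label{sec:reduction}

The hypotheses of Theorem~\ref{thm:ldp} are in force through
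Section~\ref{sec:free}. In this section, we state the central proposition
and deduce the theorem from it. A \emph{weight} is a bounded measurable
function $g:E_k\to[0,\infty)$. For a weight $g$, put
\[
G_{n,g}(\omega):=\prod_{\YY\in\KK_n(\omega)}g(\sh_n(\YY)),
\qquad
Z_n(g):=\E\,G_{n,g}(\PP_n),
\]
where an empty product equals one.

\begin{proposition}[Limit of the generating functional]
\label{pr:gf}
The measure $\tau_k$ is finite, and for every weight $g$,
\[
\lim_{n\to\infty}\frac1{\rkn}\log Z_n(g)=\int_{E_k}(g-1)\,d\tau_k.
\]
\end{proposition}

We use the following form of the G\"artner--Ellis theorem
\cite[Corollary~4.6.11(a)]{DZ}, which combines the finite-dimensional theorem
with the Dawson--G\"artner projective limit. Let $\WW$ be a real vector
space. Give its algebraic dual $\WW'$ the topology of pointwise convergence
and any $\sigma$-field for which the evaluations are measurable. Let
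$\zeta_n$ be random elements of $\WW'$, and let $a_n\to\infty$. Suppose that
\[
\Lambda(f):=\lim_{n\to\infty}\frac1{a_n}\log\E e^{a_n\langle\zeta_n,f\rangle}
\]
exists in $\R$ for every $f\in\WW$, and that $\Lambda$ is differentiable on
every finite-dimensional subspace. Then $(\zeta_n)$ satisfies an LDP in
$\WW'$ with speed $a_n$ and good rate function
$\Lambda^*(\mu):=\sup_{f\in\WW}\{\langle\mu,f\rangle-\Lambda(f)\}$.

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Let $\WW$ be the space of bounded measurable functions on $E_k$. Integration
embeds $M_f(E_k)$ in $\WW'$, and the induced topology is the $\tau$-topology.
Call a subset of $\WW'$ measurable if its intersection with $M_f(E_k)$ is
measurable. Since $e^{\rkn\langle\xi_{k,n},f\rangle}=G_{n,e^f}(\PP_n)$,
Proposition~\ref{pr:gf} gives
\[
\Lambda(f)=\int(e^f-1)\,d\tau_k.
\]
This function is smooth on finite-dimensional subspaces, so $(\xi_{k,n})$
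satisfies an LDP in $\WW'$ with speed $\rkn$ and good rate function
$\Lambda^*$. It remains to carry out the standard identification of
$\Lambda^*$.

Suppose that $\Lambda^*(\mu)<\infty$. Let $t>0$, let $f\in\WW$ be
nonnegative, and let $D\subseteq E_k$ be Borel. Testing with $-tf$ and with
$t\one_D$ gives
\[
-t\langle\mu,f\rangle\le\Lambda^*(\mu),
\qquad
t\langle\mu,\one_D\rangle\le\Lambda^*(\mu)+e^t\tau_k(D).
\]
As $t$ is arbitrary, $\mu$ is a positive functional, and
$\langle\mu,\one_{D_j}\rangle\to0$ whenever $\tau_k(D_j)\to0$. Hence,
$D\mapsto\langle\mu,\one_D\rangle$ is a finite, countably additive measure
that is absolutely continuous with respect to $\tau_k$. A positive functional
is continuous in the supremum norm, and simple functions are dense in $\WW$,
so $\mu$ is integration against this measure.

Now let $\mu=\varphi\tau_k$ be any finite measure with a density. Then
$\Lambda^*(\mu)=\sup_f\int(f\varphi-e^f+1)\,d\tau_k$, and the integrand is at
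most $\varphi\log\varphi-\varphi+1$. For
$f=\max\{-m,\min\{\log\varphi,m\}\}$, it increases from zero to this bound as
$m$ increases from $0$ to $\infty$. Monotone convergence gives
$\Lambda^*(\mu)=h(\mu\mid\tau_k)$.

Thus, $\Lambda^*$ equals $h(\,\cdot\mid\tau_k)$ on $M_f(E_k)$ and is infinite
elsewhere. In particular, its compact sublevel sets lie in $M_f(E_k)$. For a
measurable set $A\subseteq M_f(E_k)$, the upper bound in $\WW'$ for $A$ and
the lower bound in $\WW'$ for $A\cup(\WW'\setminus M_f(E_k))$ are the
required bounds in the $\tau$-topology.
\end{proof}

\section{Interpolation of cluster weights}
\label{sec:interpolation}

Proposition~\ref{pr:gf} follows from an exact identity and two estimates. We
state these three inputs, deduce the proposition, and then prove the
identity.

Since $\Theta_n$ has no atoms, $\Theta_n^{\otimes k}$-almost every tuple has
distinct entries. We use the same letter $\YY$ for such a tuple and for the
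set of its entries. Define the normalized intensity of connected tuples, and
the mass blocked by a finite set $\omega\subseteq\X$, by
\[
\nu_n(d\YY):=\frac1{k!\,\rkn}\one\{\YY\text{ is connected}\}\,
\Theta_n^{\otimes k}(d\YY),
\qquad
V_n(\omega):=\nu_n(\{\YY:\YY\sim\omega\}).
\]
For a weight $g$, let $\P_n^g$ be the probability measure with density
$G_{n,g}(\PP_n)/Z_n(g)$ with respect to $\P$, and let $\E_n^g$ be its
expectation. The first input includes the fact that this is well defined.

\begin{lemma}[Interpolation identity]
\label{lem:identity}
Let $g$ be a weight, and put $g_s:=1+s(g-1)$ for $s\in[0,1]$. Then
$0<Z_n(g)<\infty$, and
\[
\frac1{\rkn}\log Z_n(g)
=\int_0^1\!\!\int\big(g(\sh_n(\YY))-1\big)\,
\P_n^{g_s}(\YY\not\sim\PP_n)\,\nu_n(d\YY)\,ds.
\]
\end{lemma}

The second input contains all the geometry of the model.

\begin{lemma}[Rescaling of connected tuples]
\label{lem:scaling}
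There is a constant $K<\infty$, independent of $n$, such that
\begin{enumerate}
\item[(a)] $\nu_n(\X^k)\le K$ and $\tau_k(E_k)\le K$;
\item[(b)] $\int f\circ\sh_n\,d\nu_n\to\int f\,d\tau_k$ for every bounded
measurable $f:E_k\to\R$;
\item[(c)] $V_n(\{p\})\le Kr_n^d(1+R(\gamma))^d$ for every
$p=(z,\gamma)\in\X$.
\end{enumerate}
\end{lemma}

The third input says that the blocked mass is negligible at speed $\rkn$
under the original Poisson law.

\begin{lemma}[Exponential moments of the blocked mass]
\label{lem:blocked}
For every $\theta>0$,
\[
\lim_{n\to\infty}\frac1{\rkn}\log\E e^{\theta\rkn V_n(\PP_n)}=0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:gf}]
The measure $\tau_k$ is finite by Lemma~\ref{lem:scaling}(a). Choose $M\ge1$
with $g\le M$, so that $|g-1|\le M$, and abbreviate $V_n:=V_n(\PP_n)$. By
Fubini's theorem,
$\int\P_n^{g_s}(\YY\sim\PP_n)\,\nu_n(d\YY)=\E_n^{g_s}V_n$.
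Lemma~\ref{lem:identity} therefore gives
\[
\Big|\frac1{\rkn}\log Z_n(g)-\int(g-1)\circ\sh_n\,d\nu_n\Big|
\le M\sup_{s\in[0,1]}\E_n^{g_s}V_n.
\]
By Lemma~\ref{lem:scaling}(b), it suffices to show that the supremum tends to
zero.

Bounding the probability in Lemma~\ref{lem:identity} by one gives the rough
estimate $|\log Z_n(g)|\le KM\rkn$. The same estimate, applied to the weights
$g_s\le M$ and $g_s^2\le M^2$, shows that
\[
Z_n(g_s)\ge e^{-KM\rkn},\qquad Z_n(g_s^2)\le e^{KM^2\rkn}.
\]
Let $\theta>0$. Since $G_{n,g_s}^2=G_{n,g_s^2}$, the inequalities of Jensen
and Cauchy--Schwarz yield
\[
\exp\big\{\theta\rkn\E_n^{g_s}V_n\big\}
\le\frac{\E\big[e^{\theta\rkn V_n}G_{n,g_s}(\PP_n)\big]}{Z_n(g_s)}
\le\big(\E e^{2\theta\rkn V_n}\big)^{1/2}\,
\frac{Z_n(g_s^2)^{1/2}}{Z_n(g_s)}
\le\big(\E e^{2\theta\rkn V_n}\big)^{1/2}e^{2KM^2\rkn}.
\]
The right side does not depend on $s$. Taking logarithms and using
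Lemma~\ref{lem:blocked}, we obtain
\[
\limsup_{n\to\infty}\sup_{s\in[0,1]}\E_n^{g_s}V_n\le\frac{2KM^2}{\theta}.
\]
Letting $\theta\to\infty$ completes the proof.
\end{proof}

For the identity, we use the multivariate Mecke formula
\cite[Theorems~4.4 and~4.5]{LP}. It states that
\begin{equation}
\label{eq:mecke}
\E\sum_{\YY\subseteq\PP_n,\,|\YY|=k}F(\YY,\PP_n\setminus\YY)
=\frac1{k!}\int\E F(\YY,\PP_n)\,\Theta_n^{\otimes k}(d\YY)
\end{equation}
for measurable $F\ge0$, and hence for signed $F$ whenever the left side is
finite for $|F|$.

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Any two members of a set satisfying \eqref{eq:conn} are related by $\sim$.
The clusters of $\omega$ are therefore exactly those components of the graph
$(\omega,\sim)$ that have $k$ vertices and satisfy \eqref{eq:conn}. Deleting
one component of a graph does not change the others, so
\begin{equation}
\label{eq:delete}
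\KK_n(\omega\setminus\YY)=\KK_n(\omega)\setminus\{\YY\}
\qquad\text{for every }\YY\in\KK_n(\omega).
\end{equation}
Also, there are at most $|\omega|$ clusters. With $M:=\max\{1,\sup g\}$, it
follows that
\[
e^{-n}=\P(\PP_n=\varnothing)\le Z_n(g_s)\le\E M^{|\PP_n|}<\infty,
\qquad s\in[0,1].
\]

The product rule and \eqref{eq:delete} give
\[
\frac{d}{ds}G_{n,g_s}(\omega)
=\sum_{\YY\in\KK_n(\omega)}\big(g(\sh_n(\YY))-1\big)\,
G_{n,g_s}(\omega\setminus\YY).
\]
This polynomial in $s$ is bounded in absolute value on $[0,1]$ by
$|\omega|M^{|\omega|}$, which is integrable for $\omega=\PP_n$. Thus,
$s\mapsto Z_n(g_s)$ is continuously differentiable, and we may differentiate
under the expectation. A $k$-element set $\YY\subseteq\PP_n$ is a cluster
precisely when it is connected and $\YY\not\sim\PP_n\setminus\YY$. Hence,
\eqref{eq:mecke} gives
\[
\frac{d}{ds}Z_n(g_s)
=\rkn\int\big(g(\sh_n(\YY))-1\big)\,
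\E\big[\one\{\YY\not\sim\PP_n\}\,G_{n,g_s}(\PP_n)\big]\,\nu_n(d\YY).
\]
Divide by $\rkn Z_n(g_s)$ and integrate over $s\in[0,1]$. Since
$Z_n(g_0)=1$ and $g_1=g$, this proves the identity.
\end{proof}

\section{Control of connected and blocked tuples}
\label{sec:estimates}

It remains to prove Lemmas~\ref{lem:scaling} and \ref{lem:blocked}. The first
is a change of variables and needs only the polynomial moments of $R$, which
are finite by \eqref{eq:tail}. The second is the only place where the full
tail bound and the scale condition enter.

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
For $x\in\T^d$ and $u\in U$, put
$\YY_n(x,u):=((x+r_ny_i,\gamma_i))_{i\le k}$. Let $\chi_n(u)$ be the
indicator that $r_ny_i\in[-1/2,1/2)^d$ for all $i$ and that $\YY_n(x,u)$ is
connected. This condition does not involve $x$. The substitution
$x_i=x+r_ny_i$ turns $n^k\,dx_1\cdots dx_k$ into
$\rkn\,dx\,dy_2\cdots dy_k$. For bounded measurable $F$, we thus have
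\begin{equation}
\label{eq:change}
\int F\,d\nu_n=\int_U\chi_n(u)\int_{\T^d}F(\YY_n(x,u))\,dx\,\lambda(du).
\end{equation}

Set $\ell(u):=L+2\max_iR(\gamma_i)$. If $\chi_n(u)=1$, the triangle
inequality at a time attaining the minimum in \eqref{eq:conn} gives
$r_n|y_i|=d_\T(x,x+r_ny_i)\le r_n\ell(u)$ for all $i$. In the same way,
$\chi(u)=1$ implies $|y_i|\le\ell(u)$. Both $\chi_n$ and $\chi$ are therefore
bounded by $\bar\chi(u):=\one\{\max_i|y_i|\le\ell(u)\}$. Integrating first
over the $y_i$, we find that
\[
K:=k2^d\int_U\bar\chi\,(1+\ell)^d\,d\lambda
\le k2^d\int_{\CC_0^k}(2\ell)^{d(k-1)}(1+\ell)^d\,d\Q^{\otimes k}<\infty.
\]
This proves (a).

For (b), fix $u$ with distinct $y_1,\dots,y_k$. Since $r_n\to0$, we
eventually have $r_n(|y_i|+R(\gamma_i))<1/4$ for all $i$. Every vector
$r_n(y_i+\gamma_i(t)-y_j-\gamma_j(t))$ then has norm less than $1/2$. It is
therefore the representative in $[-1/2,1/2)^d$ of the corresponding
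difference on the torus, and its norm is the torus distance. Consequently,
$\chi_n(u)=\chi(u)$ and $\sh_n(\YY_n(x,u))=\psi(u)$ for every $x$. The choice
of the first particle in the definition of $\sh_n$ plays no role, because
$\cen$ is invariant under permutations and common translations. Now (b)
follows from \eqref{eq:change} by dominated convergence, with dominating
function $\bar\chi\sup|f|$.

For (c), suppose that $\YY_n(x,u)\sim\{p\}$, where $p=(z,\gamma)$. Then, for
some $i\le k$,
\[
d_\T(x+r_ny_i,z)\le r_n\big(R(\gamma_i)+L+R(\gamma)\big)
\le r_n(1+\ell(u))(1+R(\gamma)).
\]
A torus ball of radius $a$ has volume at most $(2a)^d$. For fixed $u$, the
set of such $x$ thus has volume at most
$k2^dr_n^d(1+\ell(u))^d(1+R(\gamma))^d$. Inserting this bound and
$\chi_n\le\bar\chi$ into \eqref{eq:change} proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocked}]
Put $q:=\min\{\alpha,d\}$ and $S:=1+R$. Since
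$S^q\le2^\alpha(1+R^\alpha)$, the tail bound \eqref{eq:tail} provides
$c_0>0$ with $\int S^de^{c_0S^q}\,d\Q<\infty$. Moreover, $\rkn r_n^q\to0$.
For $q<d$ this is \eqref{eq:scale}, and for $q=d$ it follows from
$\rkn r_n^d=(nr_n^d)^k$.

For $p=(z,\gamma)$, write $v_n(p):=V_n(\{p\})$. Parts (a) and (c) of
Lemma~\ref{lem:scaling} give
\begin{equation}
\label{eq:cap}
v_n(p)\le K\min\{1,(r_nS(\gamma))^d\}\le K(r_nS(\gamma))^q.
\end{equation}
The union bound gives $V_n(\PP_n)\le\sum_{p\in\PP_n}v_n(p)$. For bounded
measurable $v$, conditioning on the number of particles yields the
exponential formula
$\log\E\exp\{\sum_{p\in\PP_n}v(p)\}=\int(e^v-1)\,d\Theta_n$. We apply it with
$v=\theta\rkn v_n$ and use $e^a-1\le ae^a$. The first bound in
\eqref{eq:cap} for the prefactor and the second for the exponent give
\[
0\le\frac1{\rkn}\log\E e^{\theta\rkn V_n(\PP_n)}
\le\theta\int v_ne^{\theta\rkn v_n}\,d\Theta_n
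\le\theta K\,nr_n^d\int S^d\exp\{\theta K\rkn r_n^qS^q\}\,d\Q.
\]
For large $n$, we have $\theta K\rkn r_n^q\le c_0$, so the last integral is
bounded. Since $nr_n^d\to0$, the lemma follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:ldp}.

\section{Free energy and forbidden shapes}
\label{sec:free}

Proposition~\ref{pr:gf} allows weights that vanish. Bounded and hard-core
interactions can therefore be treated together, without passing through the
LDP.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The expectation in the statement is $Z_n(g)$ for $g=e^{-\beta w}\one_{B^c}$,
so the first equality is Proposition~\ref{pr:gf}. The second follows by
pointwise minimization, as in \cite{D+}. A measure with finite entropy and
$\mu(B)=0$ has the form $\varphi\tau_k$ with $\varphi=0$ on $B$, and then
\[
\beta\int w\,d\mu+h(\mu\mid\tau_k)
=\tau_k(B)+\int_{B^c}(\beta w\varphi+\varphi\log\varphi-\varphi+1)\,d\tau_k.
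\]
As a function of $\varphi\ge0$, the integrand is strictly convex and takes
its least value $1-e^{-\beta w}$ at $\varphi=e^{-\beta w}$.
\end{proof}

\section{Optimality of the scale condition}
\label{sec:sharp}

The tail bound allows a single particle to sweep the whole torus at an
exponential cost of order $r_n^{-\alpha}$. Such a particle destroys the
isolation of every set of particles at rest. Condition \eqref{eq:scale} makes
this event superexponentially unlikely at speed $\rkn$, and we now show that
the LDP can fail without it.

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
There is $\delta>0$ such that $\rkn r_n^\alpha\ge\delta$ for infinitely many
$n$. For each integer $m\ge1$, choose a nonconstant path $\sigma_m\in\CC_0$
that stays in $[0,m]^d$ and passes within distance $L$ of every point of this
cube. Let $\sigma_0$ be the zero path. For $\varepsilon>0$, define
\[
\Q:=\frac12\delta_{\sigma_0}
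+b_\varepsilon\sum_{m\ge1}e^{-\varepsilon m^\alpha}\delta_{\sigma_m},
\]
where $b_\varepsilon>0$ makes the total mass one. Since
$R(\sigma_m)\le m\sqrt d$, this law satisfies \eqref{eq:tail}. Let
$D\subseteq E_k$ be the set of shapes that consist of constant paths. The
number $\tau_k(D)$ is positive and does not depend on $\varepsilon$, so we
may fix $\varepsilon<\delta\tau_k(D)$.

Put $m_n:=\lceil1/r_n\rceil$. A particle with displacement $\sigma_{m_n}$
passes within distance $Lr_n$ of every point of $\T^d$. If $\PP_n$ contains
such a particle, then $\xi_{k,n}(D)=0$. Hence,
$\P(\xi_{k,n}(D)=0)\ge(1-e^{-n})\,b_\varepsilon e^{-\varepsilon m_n^\alpha}$.
Since $m_nr_n\to1$, it follows that
\[
\limsup_{n\to\infty}\frac1{\rkn}\log\P(\xi_{k,n}(D)=0)
\ge-\frac\varepsilon\delta>-\tau_k(D).
\]
On the other hand, the set $\{\mu:\mu(D)=0\}$ is measurable and
$\tau$-closed, and $h(\mu\mid\tau_k)\ge\tau_k(D)$ on it. The large deviation
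upper bound therefore fails for this set.
\end{proof}

\end{document}
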